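# Cooperation for interference management with many users: A sharp GDoF threshold for undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized degrees of freedom (GDoF) of the $K$-user Gaussian interference relay channel (IRC) are studied for arbitrary link strengths. Let every direct link have strength exponent $1$. If all other exponents are at most $1/2$, then any number of causal full-duplex relays is useless: treating interference as noise achieves the capacity region within a constant gap, and the GDoF is the value of a linear program. If exponents up to $1/2+\epsilon$ are allowed, then one single-antenna relay suffices to make the GDoF undecidable. Both statements hold for all nonzero channel coefficients. The second follows from a family of IRCs in which an explicit upper bound is tight exactly when the exponents encode a limit of entropy vectors. The same family shows that, for a fixed number of users, the GDoF is not piecewise linear in the exponents, and that linear relaying does not achieve the sum-capacity of the linear deterministic IRC.

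## I. Introduction

A relay can help an interference network by forwarding messages, by describing interference, or by cancelling it over the air. The interference relay channel (IRC) is the basic model for comparing these options. Relays do not increase the degrees of freedom of a fully connected generic network [1], so their benefit is usually measured by the generalized degrees of freedom (GDoF) of Etkin, Tse and Wang [2].

For two symmetric users the GDoF is known. Chaaban and Sezgin [3] treated source-relay links that are weaker than the cross links. Gherekhloo, Chaaban and Sezgin [4] settled the complementary regime. The answer is a piecewise linear function of the link exponents. It is achieved by rate splitting with decode-forward, compute-forward and cooperative neutralization, all of which are linear in the deterministic model of [5]. It is natural to ask whether more bounds and more schemes of this kind can give the GDoF of a general IRC.

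We show that they cannot, and we locate the link strength at which the problem becomes unsolvable. Up to half the strength of the direct links, relays give no GDoF gain. Immediately above that strength, no algorithm determines the GDoF.

The first statement extends two known results. Geng, Naderializadeh, Avestimehr and Jafar [6] found a condition under which treating interference as noise (TIN) is approximately optimal without relays. For the symmetric two-user IRC, the corresponding conclusion follows from a bound in [4].

The second statement rests on Yashfe's theorem that membership in the closure of the entropy cone is undecidable [7]. Entropy vectors and matroids were encoded in wireline and index coding problems in [8]–[10], and the dependency rules in Section V follow that idea. Li [11] proved that solvability of network coding is undecidable. A recent preprint [12] concerns uncomputability of the exact capacity of Gaussian networks built with particular gains. Our result concerns the much coarser GDoF, in a single-hop network with weak interference, one relay and arbitrary nonzero coefficients. In such a network no receiver is given side information, and no transmitter is required to use the relay. Our construction makes these behaviours necessary for attaining a given sum-rate.

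Section II gives the model and Section III the results. Section IV treats weak links. Sections V–VII contain the channel construction, its upper bound and its transmission scheme.

*Notation:* Logarithms are binary and $[m]=\{1,\dots,m\}$. Discrete and differential entropy are $H$ and $\mathsf h$. A signal without a time index denotes the whole block of length $n$, and $X^t$ denotes its first $t$ symbols. Floors are taken componentwise. Constants in $O(\cdot)$ depend only on the number of nodes and on the channel coefficients.

## II. System Model

There are $K$ transmitter-receiver pairs and $L$ full-duplex relays, each with one antenna. Let $\rho=\sqrt P>1$. Receiver $i$ and relay $k$ observe

$$
Y_i[t]=\sum_{j}h_{ij}\rho^{\alpha_{ij}}X_j[t]+\sum_k f_{ik}\rho^{\beta_{ik}}X_{r,k}[t]+Z_i[t],
$$

$$
Y_{r,k}[t]=\sum_j g_{kj}\rho^{\gamma_{kj}}X_j[t]+\sum_{l\ne k}c_{kl}X_{r,l}[t]+Z_{r,k}[t].
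$$

The exponents are nonnegative. The coefficients $h_{ij},f_{ik},g_{kj}$ are fixed nonzero reals known to all nodes. The inter-relay gains $c_{kl}$ are arbitrary and may depend on $P$. The noises are i.i.d. $\mathcal N(0,1)$, and every input has average power at most $1$.

The codeword $X_i$ is a function of a message $W_i$, which receiver $i$ must decode. The messages are independent and uniform. The symbol $X_{r,k}[t]$ is a function of $Y_{r,k}^{t-1}$. Achievability means vanishing average error probability. With $C_\Sigma$ the sum-capacity, the GDoF is

$$
d=\limsup_{P\to\infty}\frac{C_\Sigma}{\log\rho}.
$$

In the linear deterministic IRC (LD-IRC) [4], [5], signals are binary vectors and are added modulo $2$. A link of integer strength $s$ delivers the top $s$ bits of its input to the bottom $s$ levels of the output.

A function $\psi$ on the subsets of $[m]$ is *entropic* if $\psi(A)=H(\zeta_i:i\in A)$ for some finitely valued random variables $\zeta_1,\dots,\zeta_m$. The closure of the set of entropic functions is denoted by $\overline{\Gamma}^*_m$. We use the following known facts.

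- **(F1)** $\overline{\Gamma}^*_m$ is a convex cone [13].
- **(F2)** No algorithm decides, given $m$ and an integer-valued $\psi$, whether $\psi\in\overline{\Gamma}^*_m$ [7].
- **(F3)** $\overline{\Gamma}^*_4$ is not polyhedral [14].
- **(F4)** The rank function of any four subspaces satisfies Ingleton's linear inequality, while some entropic functions violate it [15].

## III. Summary of the Main Results

### A. Weak links

For user $i$, define the strongest incoming and outgoing exponents other than the direct one:

$$
\iota_i=\max\Big\{\max_{j\ne i}\alpha_{ij},\ \max_k\beta_{ik}\Big\},\qquad
o_i=\max\Big\{\max_{j\ne i}\alpha_{ji},\ \max_k\gamma_{ki}\Big\}.
$$

**Theorem 1.** *Suppose that $\alpha_{ii}\ge\iota_i+o_i$ for all $i$. For any number of relays, TIN with power control and silent relays achieves the capacity region within a gap independent of $P$. The GDoF is the maximum of $\sum_i d_i$ over $d_i\ge 0$ subject to*

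$$
d_i\le\alpha_{ii},\qquad
\sum_{l=1}^p d_{i_l}\le\sum_{l=1}^p(\alpha_{i_li_l}-\alpha_{i_li_{l+1}}), \tag{1}
$$

*for all cycles $(i_1,\dots,i_p)$ of $p\geq2$ distinct users, where $i_{p+1}=i_1$.*

In particular, Theorem 1 applies if all direct exponents equal $1$ and all other exponents are at most $1/2$.

### B. Links slightly above one half

Call $\psi$ *admissible* if $m\ge2$, $\psi$ is nondecreasing, $\psi(\emptyset)=0$, and

$$
\eta:=2^{m+1}\psi([m])\in(0,1/2].
$$

**Theorem 2.** *For every admissible $\psi$, Section V defines the exponents of a single-relay IRC and a number $d^*(\psi)$ with the following properties.*

1. *The number of users depends only on $m$. It is $438$ for $m=4$.*
2. *All direct exponents equal $1$, and all other exponents are at most $1/2+\eta$. The exponents and $d^*$ are affine functions of $\psi$ with rational coefficients.*
3. *For all nonzero channel coefficients, $d\le d^*(\psi)$, with equality if and only if $\psi\in\overline{\Gamma}^*_m$.*

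Fix a rational $\epsilon\in(0,1/2]$. Let $\mathcal N_\epsilon$ be the class of single-relay IRCs with direct exponents $1$ and all other exponents at most $1/2+\epsilon$.

**Theorem 3.** *No algorithm decides, given the rational exponents of an IRC in $\mathcal N_\epsilon$ and a rational number $d_0$, whether $d\ge d_0$. This holds when all channel coefficients equal $1$, and for any other assignment of nonzero coefficients.*

*Proof.* Let $\psi$ be integer-valued. Membership in $\overline{\Gamma}^*_m$ is trivial to decide if $m=1$, if $\psi=0$, if $\psi(\emptyset)\ne0$, or if $\psi$ is not nondecreasing. Otherwise, rescale $\psi$ so that $\eta=\epsilon$. By (F1), this does not affect membership. By Theorem 2, membership is equivalent to $d\ge d^*(\psi)$. Now apply (F2). ∎

**Theorem 4.** *For $K=438$ and any fixed nonzero coefficients, the GDoF on $\mathcal N_\epsilon$ is not a piecewise affine function of the exponents with finitely many polyhedral pieces. In particular, it cannot be built from finitely many affine functions by taking sums, minima and maxima.*

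*Proof.* Consider the polytope of admissible $\psi$ with $m=4$ and $\eta=\epsilon$. By Theorem 2, its subset $\{d=d^*\}$ is a compact convex base of the cone $\overline{\Gamma}^*_4$. If $d$ were piecewise affine, this base would be a finite union of polytopes. Being convex, it would be a polytope, contrary to (F3). ∎

**Theorem 5.** *There is a $438$-user LD-IRC with one relay whose sum-capacity strictly exceeds the supremum of the sum-rates of $\mathbb F_2$-linear schemes over all block lengths.*

Theorem 5 is proved in Appendix B.

### C. Discussion

Theorems 1 and 3 show that $1/2$ is the exact threshold for decidability. For the symmetric two-user IRC with $\gamma>\alpha$, the condition of Theorem 1 is $\gamma+\max\{\alpha,\beta\}\le1$. This is precisely when the bound $2\max\{\gamma,\beta+\gamma-\alpha,1-\alpha\}$ of [4] reduces to the TIN value $2(1-\alpha)$.

Theorem 4 rules out a $K$-user formula of the type obtained in [3], [4]. Theorem 5 shows that their relaying strategies do not suffice in any combination.

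The scope of Theorem 3 should be kept in mind. The number of users is part of the input, and the question is an exact comparison. We do not prove that the GDoF cannot be approximated, and we do not determine the capacity of the two-user IRC.

## IV. Proof of Theorem 1

### A. Upper bound

We use genie signals of the type introduced in [2], coupled so that they also determine everything the relays do. Let $A^2=1+\sum_{k,j}g_{kj}^2$ and

$$
G_j=A\rho^{o_j}X_j+Z'_j,
$$

where the $Z'_j$ are i.i.d. standard Gaussian. The matrix $\Theta=(g_{kj}\rho^{\gamma_{kj}-o_j}/A)_{k,j}$ has norm at most $1$. We may therefore realize the vector of relay noises as $\Theta Z'+Z''$, where $Z''\sim\mathcal N(0,I-\Theta\Theta^T)$ is independent of $Z'$. Apart from each other's inputs, the relays then observe $\Theta G+Z''$. By induction on $t$, all relay inputs at time $t$ are functions of the first $t-1$ symbols of $G$ and $Z''$.

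Put $I_i=I(W_i;G_i)$. By Fano's inequality,

$$
nR_i\le I_i+\mathsf h(Y_i|G_i)-\mathsf h(Y_i|G_i,W_i)+o(n). \tag{2}
$$

Subtracting a multiple of $G_i$ removes $X_i$ from $Y_i$. Since $\iota_i\le\alpha_{ii}-o_i$, the remainder has power $O(\rho^{2(\alpha_{ii}-o_i)})$. Hence

$$
\mathsf h(Y_i|G_i)\le n(\alpha_{ii}-o_i)\log\rho+O(n). \tag{3}
$$

Fix $j\ne i$ and let $T=h_{ij}\rho^{\alpha_{ij}}X_j+Z_i$. Let $\mathcal O$ consist of $Z''$ and all $(W_l,Z'_l)$ with $l\ne j$. Then $\mathcal O$ is independent of $(G_j,T)$ and determines $(G_i,W_i)$. Moreover, $(\mathcal O,G_j^{t-1},T^{t-1})$ determines both $Y_i^{t-1}$ and $Y_i[t]-T[t]$. Therefore

$$
\begin{aligned}
\mathsf h(Y_i|G_i,W_i)
&\ge\sum_t\mathsf h(T[t]\mid G_j^{t-1},T^{t-1})\\
&=\mathsf h(G_j,T)-\sum_t\mathsf h(G_j[t]\mid G_j^{t-1},T^{t})\\
&\ge I_j-n(o_j-\alpha_{ij})\log\rho-O(n).
\end{aligned}\tag{4}
$$

In the last step we used $\mathsf h(G_j,T)\ge I_j+\mathsf h(Z'_j,Z_i)$, and $G_j-cT=Z'_j-cZ_i$ for $c=A\rho^{o_j-\alpha_{ij}}/h_{ij}$.

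Combining (2)–(4) gives

$$
nR_i\le n(\alpha_{ii}-\alpha_{ij})\log\rho+(I_i-no_i\log\rho)-(I_j-no_j\log\rho)+O(n).
$$

The last two parenthesized terms cancel when summed around a cycle. Also $R_i\le\alpha_{ii}\log\rho+O(1)$, because $Y_i$ has power $O(\rho^{2\alpha_{ii}})$. Thus, for a constant $c_0$, the numbers $d_i=(R_i-c_0)/\log\rho$ satisfy (1).

### B. Achievability

We follow the potential argument of [6]. Let real numbers $d_i$ satisfy (1). With $r_0=0$, consider the difference constraints

$$
r_i-r_0\le0,\qquad r_0-r_i\le\alpha_{ii}-d_i,\qquad r_j-r_i\le\alpha_{ii}-\alpha_{ij}-d_i\quad(j\ne i).
$$

Such a system is feasible if its constraint graph has no negative cycle. Cycles avoiding vertex $0$ are nonnegative by (1). So are cycles through vertex $0$, by (1) and $\alpha_{ij}\ge0$.

Let user $i$ send a Gaussian codeword of power $\rho^{2r_i}$. TIN then achieves at least

$$
\Big(\alpha_{ii}+r_i-\max\{0,\max_{j\ne i}(\alpha_{ij}+r_j)\}\Big)\log\rho-O(1)\ \ge\ d_i\log\rho-O(1).
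$$

This proves Theorem 1. ∎

## V. The Channel Used in Theorem 2

### A. Widths and rules

Let $E$ contain two symbols $u_A,v_A$ for every nonempty $A\subseteq[m]$. Give them the widths

$$
\omega_{u_A}=\psi(A),\qquad \omega_{v_A}=\psi([m])-\psi(A).
$$

Define

$$
B=\sum_{e\in E}\omega_e-\psi([m])=(2^m-2)\psi([m])>0,\qquad \Lambda=\tfrac12+\eta .
$$

Note that $B+\sum_e\omega_e\le\eta$.

Write $F_A=\{u_{\{i\}}:i\in A\}$. A *rule* is a pair $S\to e$ with $S\subset E$ and $e\in E\setminus S$. We use the following rules:

- **(R1)** $\{u_A\}\to u_{\{i\}}$, for $|A|\ge2$ and $i\in A$;
- **(R2)** $F_A\cup\{v_A\}\to u_{[m]}$, for every nonempty $A$;
- **(R3)** $\{u_{[m]}\}\to e$, for every $e\ne u_{[m]}$.

### B. Users and links

Every direct link has exponent $1$. Every other link not listed below has exponent $0$.

*Source users.* There is one for each $e\in E$. The relay hears its transmitter with exponent $1/2$.

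*Test users.* Each test user $c$ has a number $b_c$. Its receiver has the following incoming links.

| Test user | Incoming links and exponents | $b_c$ |
|---|---|---|
| Two *width tests* for each $e\in E$ | source $e$ at $\Lambda$ | $\Lambda-\omega_e$ |
| One *control test* for each rule $S\to e$ | each source in $S$ at $\Lambda$; relay at $\frac12+B$ | $\frac12$ |
| One *target test* for each rule $S\to e$ | the same, and source $e$ at $\frac12$ | $\frac12$ |

*Guard users.* Each test user $c$ has a guard $c'$. Receiver $c'$ hears transmitter $c$ with exponent $1-b_c\le1/2$.

Finally, set

$$
d^*(\psi)=\sum_{e\in E}(1-\Lambda+\omega_e)+\sum_{\text{test users }c}(1+b_c). \tag{5}
$$

For $m=4$ there are $30$ sources and $28+15+29=72$ rules. This gives $204$ test users and $204$ guards, so $K=438$. Parts 1 and 2 of Theorem 2 follow.

The idea is as follows. Whatever a test user gains on received levels above $b_c$ is lost by its guard. The pair can therefore reach $1+b_c$ only if the interference below level $b_c$ is determined by the interference above it. Each pair thus imposes one functional dependence on every optimal code.

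## VI. Upper Bound

For a real sequence $X$, write $[X]_a=\lfloor\rho^aX\rfloor$.

**Lemma 1.** *Let $Q$ be a $\mathbb Z^n$-valued random vector and let $a\ge0$. If $\mathbb E\|Q-\phi(Q')\|^2=O(n\rho^{2a})$ for some function $\phi$, then $H(Q|Q')\le na\log\rho+O(n)$.*

*Proof.* Let $N$ be independent and uniform on $[0,1)^n$. Then $H(Q|Q')=\mathsf h(Q+N|Q')\le\mathsf h(Q+N-\phi(Q'))$. Apply the Gaussian maximum entropy bound. ∎

Take a sequence of codes with $\rho\to\infty$, vanishing error probability, and sum-rate divided by $\log\rho$ tending to $d$. Only finitely many discrete variables appear below, and their entropies are $O(n\log\rho)$. Pass to a subsequence along which all their joint entropies, divided by $n\log\rho$, converge. Denote the limiting quantities by $\bar H$ and $\bar I$, and let $d_i=\bar H(W_i)$. Then $d=\sum_i d_i$.

We say that $Q'$ *determines* $Q$ if $\bar H(Q|Q')=0$. By Lemma 1, this holds whenever $Q$ can be computed from $Q'$ up to an error of bounded power. Rounding errors and signals on links of exponent $0$ are errors of this kind.

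Let $\tilde Y_i=\lfloor Y_i-Z_i\rfloor$. The noise $Z_i$ is independent of all messages and inputs, so

$$
I(W_i;Y_i|\tilde Y_i)\le\mathsf h(Y_i-\tilde Y_i)-\mathsf h(Z_i)\le n/2 .
$$

Fano's inequality now gives

$$
d_i\le\bar I(W_i;\tilde Y_i). \tag{6}
$$

### A. Source users

Define

$$
U_e=[X_e]_{\omega_e},\qquad V_e=[X_e]_\Lambda,\qquad \lambda_e=\bar H(V_e|U_e).
$$

By Lemma 1, $\bar H(U_e)\le\omega_e$ and $\bar H(\tilde Y_e|V_e)\le1-\Lambda$. Hence

$$
d_e\le1-\Lambda+\bar H(U_e)+\lambda_e. \tag{7}
$$

### B. Test users and guards

Let $J_c$ be the sum of the signals reaching receiver $c$ over the links in the table. Define

$$
\tilde J_c=[J_c]_0,\qquad T_c=[J_c]_{-b_c},\qquad \delta_c=\bar H(\tilde J_c|T_c).
$$

**Lemma 2.** *For every test user $c$, $\ d_c+d_{c'}\le1+b_c-\delta_c$.*

*Proof.* Put $Q=[X_c]_{1-b_c}$. The pair $(\tilde Y_{c'},W_{c'})$ determines $Q$, and $Q$ is independent of $W_{c'}$. By (6),

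$$
d_{c'}\le\bar H(\tilde Y_{c'})-\bar H(\tilde Y_{c'}|W_{c'})\le1-\bar H(Q).
$$

The signal $J_c$ is a function of $Y_r$ and of the messages other than $W_c$. The relay hears transmitter $c$ with exponent $0$, so

$$
I(W_c;J_c)\le I\big(W_c;Y_r\mid (W_i)_{i\ne c}\big)=O(n).
$$

Thus $\bar I(W_c;\tilde J_c,T_c)=0$, and (6) gives

$$
d_c\le\bar H(\tilde Y_c|T_c)-\bar H(\tilde Y_c|T_c,W_c).
$$

From $(Q,T_c)$ one can compute $\tilde Y_c$ up to an error of power $O(\rho^{2b_c})$. By Lemma 1, the first term is at most $\bar H(Q)+b_c$. The pair $(\tilde Y_c,W_c)$ determines $\tilde J_c$, so the second term is at least $\bar H(\tilde J_c|T_c,W_c)=\delta_c$. Adding the bounds on $d_c$ and $d_{c'}$ proves the lemma. ∎

For a width test of source $e$, the variables $\tilde J_c$ and $V_e$ determine each other, and so do $T_c$ and $U_e$. Hence $\delta_c=\lambda_e$. Each source has two width tests. Summing (7) and Lemma 2 therefore yields

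$$
d\le d^*(\psi)-\sum_{e}\big(\omega_e-\bar H(U_e)\big)-\sum_e\lambda_e-\sum_{\substack{\text{control and}\\ \text{target tests }c}}\delta_c . \tag{8}
$$

Every subtracted term is nonnegative, so $d\le d^*(\psi)$.

### C. The case of equality

Suppose that $d=d^*(\psi)$. Then all subtracted terms in (8) vanish. Let $M=[X_r]_B$, so that $\bar H(M)\le B$.

**Lemma 3.** *For every rule $S\to e$, the pair $(U_S,M)$ determines $U_e$.*

*Proof.* Let $c_0$ and $c_1$ be the control and target tests of the rule. Since $\lambda_s=0$ for all $s$, the pair $(U_S,M)$ determines $V_S$. For $c\in\{c_0,c_1\}$, the variable $T_c$ differs by a signal of bounded power from

$$
\sum_{s\in S}h_{cs}\rho^\eta X_s+f_c\rho^BX_r ,
$$

where $f_c$ is the coefficient from the relay to receiver $c$. Hence $(V_S,M)$ determines $T_c$. Since $\delta_c=0$, it also determines $\tilde J_c$.

Subtracting the sources in $S$ from $\tilde J_{c_0}$ determines $[X_r]_{1/2+B}$. Subtracting those sources and the relay from $\tilde J_{c_1}$ then determines $[X_e]_{1/2}$. This determines $U_e$, because $\omega_e\le1/2$. ∎

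Define $\kappa(F)=\bar H(U_F|M)$ for $F\subseteq E$. The $U_e$ are independent and $\bar H(U_e)=\omega_e$. By (R3),

$$
\kappa(\{u_{[m]}\})=\kappa(E)\ge\sum_e\omega_e-B=\psi([m]).
$$

For nonempty $A$, (R1) gives

$$
\kappa(F_A)\le\kappa(\{u_A\})\le\psi(A),
$$

and (R2) gives

$$
\kappa(F_A)\ge\kappa(\{u_{[m]}\})-\omega_{v_A}\ge\psi(A).
$$

Consequently,

$$
\psi(A)=\lim\frac{H(U_{F_A}|M)}{n\log\rho}\qquad\text{for all }A\subseteq[m]. \tag{9}
$$

For each code, $A\mapsto H(U_{F_A}|M)$ is an average of entropy functions of $m$ discrete variables. Each of these lies in $\overline{\Gamma}^*_m$, by truncation of the alphabets. By (F1) and (9), $\psi\in\overline{\Gamma}^*_m$.

## VII. GDoF Achieving Scheme

Now assume that $\psi\in\overline{\Gamma}^*_m$. The relay will forward the function given by the next lemma, which is proved in Appendix A.

**Lemma 4.** *For every $\delta>0$ and all sufficiently large $k$, there is a function $\Phi$ on $\prod_{e\in E}\{1,\dots,\lfloor2^{k\omega_e}\rfloor\}$ taking at most $2^{k(B+\delta)}$ values, such that $w_e$ is a function of $(w_S,\Phi(w))$ for every rule $S\to e$.*

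Fix $\theta\in(0,1)$ and choose $\delta>0$ with $\theta(B+\delta)<B$. Take $\rho$ large. Transmission uses $N+1$ blocks of length $n$, with $k=\theta n\log\rho$. All codebooks are independent and Gaussian, with the usual arbitrarily small power back-off.

*Encoding at the transmitters.* In each of the first $N$ blocks:

- Source $e$ superimposes two codewords. The common codeword has power $1/2$ and carries a message $w_e$ of rate $\theta\omega_e\log\rho$. The private codeword has power $\rho^{-2\Lambda}/2$.
- Test user $c$ sends a codeword of power $\rho^{-2(1-b_c)}$.
- Each guard sends a codeword of power $1$.

The private, test and guard codewords arrive with bounded power everywhere except at their own receivers. A common message with $\omega_e=0$ is a known constant and needs no decoding.

*Decoding and encoding at the relay.* The relay hears every common codeword with exponent $1/2$, and $\theta\sum_e\omega_e<1/2$. It decodes all of them as in a Gaussian multiple-access channel. In the next block it sends a unit-power codeword indexed by $\Phi(w)$.

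*Decoding at source and guard receivers.* Receiver $e$ decodes its common message while treating everything else as noise. This is possible because $\theta\omega_e<\Lambda$. It then decodes a private message of rate $(1-\Lambda)\log\rho-O(1)$. Each guard sees bounded interference and achieves $\log\rho-O(1)$.

*Decoding at width tests.* The common codeword of source $e$ arrives with exponent $\Lambda$. All other signals have exponent at most $b_c=\Lambda-\omega_e$. The receiver decodes that codeword and subtracts it.

*Decoding at control and target tests.* The receiver jointly decodes the common codewords of $S$ and the relay codeword. All remaining signals have exponent at most $1/2$ and are treated as noise. Up to $O(1)$ terms, the multiple-access rate constraint is $B\log\rho$ for the relay alone and $\eta\log\rho$ for every other nonempty subset. These constraints hold because

$$
\theta(B+\delta)<B,\qquad \theta\sum_{s\in S}\omega_s+\theta(B+\delta)<\eta .
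$$

The decoded codewords are subtracted. A target test then waits one block to obtain $\Phi(w)$. It computes $w_e$ from $(w_S,\Phi(w))$ and subtracts the common codeword of source $e$ as well.

Every test receiver is now left with its own codeword, at exponent $b_c$, in noise of bounded power. It achieves $b_c\log\rho-O(1)$.

The random-coding error bounds are the same for every message tuple, so the distribution of $\Phi(w)$ is irrelevant. Let $n\to\infty$, then $N\to\infty$, then $\rho\to\infty$, and finally $\theta\to1$. The normalized sum-rate tends to (5). Thus $d\ge d^*(\psi)$, which completes the proof of Theorem 2. ∎

## Appendix A: Proof of Lemma 4

In this appendix, constants in $O(\cdot)$ may depend on $m$ and $\psi$.

Fix $\sigma>0$. Choose finitely valued $\zeta=(\zeta_1,\dots,\zeta_m)$ whose entropy function is within $\sigma$ of $\psi$, and take $t$ independent copies. Let $\xi_{u_A}=\zeta_A^t$. Let $\xi_{v_A}$ be a Slepian–Wolf bin index of $\zeta^t$, of rate $H(\zeta|\zeta_A)+\sigma$, for a decoder that knows $\zeta_A^t$. For large $t$, Fano's inequality gives

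$$
H(\xi_e)=t(\omega_e+O(\sigma)),\qquad H(\xi_E)=t(\psi([m])+O(\sigma)),\qquad H(\xi_e|\xi_S)\le t\sigma, \tag{10}
$$

where the last inequality holds for every rule $S\to e$. Fix such a $t$.

Choose joint types of length $\ell\to\infty$ converging to the law of $\xi_E$. Let $\mathcal T$ be the joint type class, let $\mathcal T_e$ be the marginal type classes, and put $\mathcal P=\prod_e\mathcal T_e$. By (10), for large $\ell$,

$$
\log|\mathcal T_e|=\ell t(\omega_e+O(\sigma)),\qquad \log\frac{|\mathcal P|}{|\mathcal T|}=\ell t(B+O(\sigma)).
$$

Permuting the $\ell$ positions separately for each $e$ is a transitive group action on $\mathcal P$. A uniformly random translate of $\mathcal T$ therefore contains any given point with probability $|\mathcal T|/|\mathcal P|$. By the union bound, some family of

$$
\left\lceil\frac{|\mathcal P|}{|\mathcal T|}\,(1+\ln|\mathcal P|)\right\rceil
$$

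translates covers $\mathcal P$.

For $w\in\mathcal P$, let $\Phi(w)$ record the following:

- the index of a covering translate $\pi\mathcal T$ containing $w$;
- for each rule $S\to e$, the index of $(\pi^{-1}w)_e$ among the sequences having the prescribed joint type with $(\pi^{-1}w)_S$.

By (10), each index of the second kind needs at most $2\ell t\sigma$ bits for large $\ell$. Thus $\Phi$ needs $\ell t(B+O(\sigma))$ bits in total. From $w_S$ and $\Phi(w)$ one recovers $\pi$, then $(\pi^{-1}w)_S$, then $(\pi^{-1}w)_e$, and hence $w_e$.

Finally, take $\ell=\lceil(1+\sqrt\sigma)k/t\rceil$. For sufficiently small $\sigma$ and large $k$, we have $|\mathcal T_e|\ge2^{k\omega_e}$ for every $e$ (trivially so if $\omega_e=0$), and $\Phi$ needs at most $k(B+\delta)$ bits. Restricting $\Phi$ to subsets of the required sizes proves the lemma. ∎

## Appendix B: Proof of Theorem 5

The cone $\overline{\Gamma}^*_4$ contains the $15$ linearly independent functions $A\mapsto\mathbf 1\{A\cap C\ne\emptyset\}$, where $\emptyset\ne C\subseteq[4]$. It therefore has nonempty interior in $\mathbb R^{15}$, and its rational points are dense in it. By (F4), it contains a rational admissible $\psi$ that violates Ingleton's inequality.

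Choose an integer $q$ that makes $q/2$ and all $q\psi(A)$ integers. Form the LD-IRC whose link strengths are $q$ times the exponents of Section V.

*The sum-rate $qd^*(\psi)$ is achievable.* Use the scheme of Section VII with $q$ in place of $\log\rho$ and with uniform binary codebooks. Common, relay and guard codewords occupy all levels. A source's private codeword occupies its bottom $q(1-\Lambda)$ levels. A test user's codeword occupies its bottom $qb_c$ levels. The decoding constraints are those of Section VII without the $O(1)$ terms.

*Linear schemes do not approach it.* Apply Section VI with entropies normalized by $nq$ and with $n\to\infty$. Here $[X]_a$ denotes the top $qa$ bits of an input, $\tilde Y_i=Y_i$, $\tilde J_c=J_c$, and $T_c$ is the part of $J_c$ above level $qb_c$. Links of strength $0$ carry nothing. Each use of Lemma 1 becomes a count of unknown bits, with no $O(n)$ term. Thus any sequence of codes whose sum-rate tends to $qd^*(\psi)$ satisfies (9), with $q$ in place of $\log\rho$.

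In a linear scheme, $M$ and all $U_e$ are linear functions of the uniform message vector. Hence $A\mapsto H(U_{F_A}|M)$ is the rank function of four subspaces of a quotient space, and it satisfies Ingleton's inequality. By (9), so would $\psi$. This contradiction proves the theorem. ∎
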